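\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathsf{k}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Multi-species Boltzmann equation without weight]{The multi-species Boltzmann equation close to global equilibrium without velocity weight}
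\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Boltzmann equation on the $3$-dimensional torus for a mixture with arbitrary masses and cutoff hard potentials. Briant and Daus solved it near equilibrium in $L^1_vL^\infty_x(\jp{v}^k)$ for $k$ above a threshold depending on the masses, and the best known condition for a single species is $k>2$. We show that no weight is needed. A nonnegative datum having the masses, momentum and energy of a Maxwellian, and close to it in $L^1_vL^\infty_x$, has a unique global solution. This solution instantly acquires all velocity moments and converges exponentially fast. We also treat data of large amplitude that are close to equilibrium only in $L^1_{x,v}$. For Maxwellian potentials we reach every $k>2$, whatever the masses. The main tool is an $L^1_x$--$L^\infty_x$ estimate for four consecutive collisions that is valid at all velocity scales.
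\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article proves existence, uniqueness and exponential relaxation for a gaseous mixture near equilibrium in the unweighted space $L^1_vL^\infty_x$. The only velocity moment required of the datum is a finite total energy.

The gas consists of $N\geq1$ species of masses $m_1,\dots,m_N>0$ moving on $\T^3=\R^3/\mathbb Z^3$. We merge species and velocity into one variable $\xi=(i,v)\in\{1,\dots,N\}\times\R^3$, so that $\int d\xi$ includes a sum over $i$. The density $F(t,x,\xi)$ solves
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F):=Q^+(F,F)-\nu_FF,\qquad F(0)=F_0,
\end{equation}
where
$$Q^+(p,q)(\xi)=\int B\,p(\xi')q(\xi'_*)\,d\xi_*d\sigma,\qquad \nu_q(\xi)=\int B\,q(\xi_*)\,d\xi_*d\sigma .$$
Here $\sigma\in\Sp^2$, $\xi_*=(j,v_*)$, $\xi'=(i,v')$, $\xi'_*=(j,v'_*)$ and
$$v'=V+\frac{m_j|v-v_*|}{m_i+m_j}\sigma,\qquad v'_*=V-\frac{m_i|v-v_*|}{m_i+m_j}\sigma,\qquad V=\frac{m_iv+m_jv_*}{m_i+m_j}.$$
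The kernel $B$ depends on $i$, $j$, $|v-v_*|$ and $\cos\theta=\sigma\cdot(v-v_*)/|v-v_*|$.

\subsection{The perturbative regime and the role of the weight}

The collision invariants are spanned by the indicator functions of the $N$ species, by $m_iv$ and by $m_i|v|^2$. They give the conservation of the individual masses, the total momentum and the total energy. We fix $c_{\infty,i}>0$ and the equilibrium
$$\mu(\xi)=c_{\infty,i}\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-m_i|v|^2/2}.$$
A datum $F_0\geq0$ is \emph{normalized} if it has finite mass and energy and $\int(F_0-\mu)\phi\,dxd\xi=0$ for every collision invariant $\phi$. With $\nu=\nu_\mu$ and $\Gamma(p,q)=Q^+(p,q)+Q^+(q,p)$, the perturbation $f=F-\mu$ solves
\begin{equation}\label{pert}
\partial_tf+v\cdot\nabla_xf=Lf+Q(f,f),\qquad L=-\nu+K,\qquad Kf=\Gamma(f,\mu)-\mu\nu_f .
\end{equation}

The usual restriction on the weight has a simple origin. When a fast particle hits a slow one, two fast particles come out. Their total weight $\jp v^k$ is smaller than the incoming one only if $k>2$, so estimates that take the supremum in $x$ after each collision stop at $k=2$. They ignore that the outgoing particles spread over the torus. Our proof uses this spreading.

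\subsection{Notations and assumptions on the collision kernel}

\textbf{Function spaces.} We set $\jp\xi=(1+m_i|v|^2)^{1/2}$. We write $h_\pm$ for the positive and negative parts of $h$, $h_{>R}=h\one_{\jp\xi>R}$ and $\bar h=\esssup_x|h|$. For $k\geq0$,
$$|h|_k=\int|h|\jp\xi^kd\xi,\qquad \norm h_{X_k}=|\bar h|_k,\qquad \norm h_{Y_k}=\int_{\T^3}|h|_k\,dx .$$
Thus $X_k=L^1_vL^\infty_x(\jp v^k)$ and $Y_k=L^1_{x,v}(\jp v^k)$. We abbreviate $L^p(0,T;E)$ to $L^p_TE$.

The derivative $D=\partial_t+v\cdot\nabla_x$ is always taken along characteristics. A \emph{solution} is a mild solution: along almost every line $t\mapsto(t,x+tv,\xi)$, the gain and loss terms are locally integrable and the equation holds in integrated form. A solution of \eqref{BE} is \emph{admissible} if $F\geq0$ and $\norm{F(t)}_{Y_k}\leq\norm{F_0}_{Y_k}$ for $k=0,2$ and all $t$. No bound in $L^\infty_x$ is part of this definition.

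\medskip
\textbf{Assumptions on the collision kernel.} Throughout the paper:
\begin{enumerate}
\item[(H1)] $B=|v-v_*|^\gamma\,b_{ij}(\cos\theta)$ with $\gamma\in[0,1]$;
\item[(H2)] $b_{ij}=b_{ji}$;
\item[(H3)] $0<b_{ij}\leq b_\infty<\infty$ almost everywhere.
\end{enumerate}
This covers the kernels of \cite{BD} and hard spheres. We put
$$a(\xi)=\jp\xi^\gamma,\qquad l_{ij}=\int_{\Sp^2}b_{ij}\,d\sigma,\qquad r=\min_{i,j}\frac{m_i}{m_i+m_j}.$$
All constants may depend on the masses, on $B$ and on $\mu$.

\subsection{Novelty of this article}

For $\gamma>0$ we remove the threshold $k_0$ of \cite[Theorem 2.2]{BD} altogether. To our knowledge the whole range $0\leq k\leq2$ is new even for one species of hard spheres. The perturbation may moreover have large amplitude, and uniqueness holds among all admissible solutions. Along the way we solve \eqref{BE} locally in time for arbitrary data in $X_0\cap Y_2$ that lie above a nontrivial function of $\xi$.

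\subsection{State of the art and strategy}

Gualdani, Mischler and Mouhot \cite{GMM} solved the equation for one species of hard spheres near equilibrium in $X_k$, $k>2$. Briant and Daus \cite{BD} treated mixtures for $k>k_0$, where $k_0\geq2$ depends on the mass ratios and on the angular kernels. Weighted $L^\infty$ versions are in \cite{Bri}. For spatially homogeneous mixtures see \cite{GP}.

Data of large amplitude were considered for one species in \cite{DHWY,DW,Cao}, in weighted $L^\infty_{x,v}$ spaces. Recently Ko, Lee and Son \cite{KLS} treated mixtures, for data with a Gaussian upper bound and small relative entropy. He, Jiang, Kim, Lee and Park \cite{HJKLP} proved uniqueness and relaxation for large single-species solutions, assuming a global bound in $L^1_vL^\infty_x$ with a weight at least $\jp v^2$. In the polynomial case they also use a lower bound on the datum that is uniform in $x$.

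Our argument has four steps.

\medskip
\textbf{Step 1: Dispersion.} The idea of iterating Duhamel's formula to control a supremum in $x$ by an integral is due to Vidav \cite{Vid} and Guo \cite{Guo}. They change variables in an intermediate velocity, which is efficient for bounded velocities. We freeze four consecutive velocities and change variables in the four flight times. The same device gives absolute continuity for randomly switched flows \cite{BH}. Here it yields an estimate that holds at all speeds and needs only an $L^1$ bound on the collision partners.

\medskip
\textbf{Step 2: Small data for $k>2$.} We follow the splitting method of \cite{GMM,BD}. A Povzner inequality in the spirit of \cite{BGP,BD,GP} suffices for all $k>2$, provided that the angular kernel is kept inside the integral.

\medskip
\textbf{Step 3: Bounds without weight.} We compare $|f|$ with the fifth Picard iterate of a spatially homogeneous problem. By Step 1 the excess is controlled by $\int\norm f_{Y_2}dt$, which the conservation of energy keeps small. Moments then appear as in the homogeneous theory \cite{MW,ACGM}. As in \cite{DW,KLS}, we bound the collision frequency from below through velocity averages, and wait until the solution enters the regime of Step 2.

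\medskip
\textbf{Step 4: Convergence of approximations and uniqueness.} We estimate the positive part of a difference and recover the negative part from the energy inequality, as in \cite{Lio,LM}. The singularity at $t=0$ is handled by coupling mass and energy estimates, an idea of Mischler and Wennberg \cite{MW}.

\subsection{Organisation of the paper}

The results are stated in Section \ref{sec:main}, and Section \ref{sec:first} collects estimates on the collision operator. Step 1 is Section \ref{sec:disp} and Step 2 is Section \ref{sec:weight}. Steps 3 and 4 occupy Section \ref{sec:noweight}.

\section{Main results}\label{sec:main}

We begin with the weighted theory, which includes Maxwellian potentials.

\begin{theorem}\label{th:weight}
Let $\gamma\in[0,1]$ and $k>2$. There are $\eta_k,C_k,\lambda_k>0$ such that, for every normalized $F_0$ with $\norm{F_0-\mu}_{X_k}\leq\eta_k$, equation \eqref{BE} has a unique global admissible solution. It satisfies the conservation laws and
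$$\forall t\geq0,\qquad\norm{F(t)-\mu}_{X_k}\leq C_ke^{-\lambda_kt}\norm{F_0-\mu}_{X_k}.$$
\end{theorem}

Our main result is that hard potentials need no weight.

\begin{theorem}\label{th:main}
Let $\gamma\in(0,1]$. There are $\eta,\lambda>0$ and constants $C_k$ such that, for every normalized $F_0$ with
$$\norm{F_0-\mu}_{L^1_vL^\infty_x}\leq\eta,$$
equation \eqref{BE} has a unique global admissible solution. It satisfies the conservation laws and
\begin{equation}\label{decay}
\forall k\geq0,\ \forall t>0,\qquad\norm{F(t)-\mu}_{X_k}\leq C_k\big(1+t^{-k/\gamma}\big)e^{-\lambda t}.
\end{equation}
Moreover $\sup_{t\geq0}e^{\lambda t}\norm{F(t)-\mu}_{X_0}\to0$ as $\norm{F_0-\mu}_{X_0}\to0$.
\end{theorem}

Smallness is in fact only needed in $L^1_{x,v}$. A \emph{tail function} is a nonincreasing $\tau:[0,\infty)\to[0,\infty)$ that tends to $0$ at infinity. We consider two classes of data:
\begin{enumerate}
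\item[(I)] (no vacuum, arbitrarily slow decay) $\int\essinf_x\min(F_0,\mu)\,d\xi\geq\rho$ and
\begin{equation}\label{tail}
\forall R\geq0,\qquad\norm{(F_0)_{>R}}_{X_0}\leq\tau(R)+\eps;
\end{equation}
\item[(II)] (vacuum allowed) $\norm{e^{\alpha\jp\xi^\gamma}F_0}_{X_0}\leq M_*$.
\end{enumerate}

\begin{theorem}\label{th:large}
Let $\gamma\in(0,1]$. Fix either $\rho>0$ and a tail function $\tau$, or $\alpha,M_*>0$. There is $\eps>0$ such that every normalized $F_0$ that satisfies \textup{(I)}, respectively \textup{(II)}, and
$$\norm{F_0-\mu}_{L^1_{x,v}}\leq\eps$$
has a unique global admissible solution. It satisfies the conservation laws and \eqref{decay}. The constants $C_k$ depend on the fixed parameters, while $\lambda$ does not.
\end{theorem}

\begin{theorem}\label{th:local}
Let $\gamma\in(0,1]$ and $0\leq F_0\in X_0\cap Y_2$ with $\int\essinf_xF_0\,d\xi>0$. Then \eqref{BE} has a unique admissible solution on some interval $[0,t_0]$. It satisfies the conservation laws and $\norm{F(t)}_{X_k}\leq C_kt^{-k/\gamma}$ for all $k\geq0$.
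\end{theorem}

\begin{remark}
Some comments are in order.
\begin{enumerate}
\item The data of Theorem \ref{th:main} may have infinite entropy, an unbounded local energy and no moment of order greater than $2$. For $0<k\leq2$ we do not claim that a finite $X_k$ norm stays bounded as $t\to0$.
\item Condition \eqref{tail} holds on any bounded set of $X_k$ with $k>0$, and for all data below a fixed integrable function of $\xi$.
\item By the Csisz\'ar--Kullback inequality, class \textup{(II)} includes, for $\gamma>0$, data with a Gaussian upper bound and small relative entropy as in \cite{KLS}. That paper obtains convergence in a stronger norm for such data, and also allows $\gamma=0$.
\item The restriction $\gamma>0$ in Theorem \ref{th:main} is necessary. For Maxwellian molecules, finite energy does not give an exponential rate, even for homogeneous solutions \cite{CL}.
\item We use compactness at a few points. Unlike those of \cite{BD}, our constants are therefore not explicit.
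\end{enumerate}
\end{remark}

\section{First properties of the collision operator}\label{sec:first}

\subsection{Basic estimates and kernel form}

We constantly use
$$\jp{\xi'}^2+\jp{\xi'_*}^2=\jp\xi^2+\jp{\xi_*}^2,\qquad|v-v_*|\leq C(\jp\xi+\jp{\xi_*}),$$
the identity $Q^+(\mu,\mu)=\nu\mu$, and the weak form
\begin{equation}\label{weak}
\int\Gamma(p,q)\phi\,d\xi=\int B\,p(\xi)q(\xi_*)\big[\phi(\xi')+\phi(\xi'_*)\big]d\xi d\xi_*d\sigma .
\end{equation}
Let $\Gamma^>$ be defined by inserting $\one_{\jp{\xi_*}\leq\jp\xi}$ in \eqref{weak}. By symmetry, $Q^+(p,p)=\Gamma^>(p,p)$. For $k\geq0$ we have
\begin{equation}\label{bil}
|\Gamma(p,q)|_k+|p\nu_q|_k\leq C_k\big(|p|_k|q|_{k+\gamma}+|p|_{k+\gamma}|q|_k\big).
\end{equation}
These operators are positive and act on $\xi$ only. Hence \eqref{bil} also holds with $X$ norms throughout. It holds as well with $Y$ norms on the left and on one of the two functions, and $X$ norms on the other.

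Given $w(\xi,\xi_*)\geq0$, define the positive operator $K_w$ by
\begin{equation}\label{Kw}
\int\phi\,K_wh\,d\xi=\int B\,h(\xi)\Big(w(\xi,\xi_*)\big[\phi(\xi')+\phi(\xi'_*)\big]+\mu(\xi_*)\phi(\xi_*)\Big)d\xi d\xi_*d\sigma .
\end{equation}
For $w=\mu(\xi_*)$ we get $K_\mu h=\Gamma(h,\mu)+\mu\nu_h$, so that $|Kh|\leq K_\mu|h|$.

For fixed $\xi,j,\sigma$, the Jacobians of $v_*\mapsto v'$ and $v_*\mapsto v'_*$ are nonzero multiples of $1-\cos\theta$ and $m_j+m_i\cos\theta$. They vanish only on a null set, so preimages of null sets are null. Consequently $K_w$, $\Gamma(\cdot,\mu)$ and $K$ are integral operators, of the form $h\mapsto\int\kk(\xi,\xi')h(\xi)\,d\xi$.

For every affine plane $\mathcal P$, every $\xi$ and $0<\zeta<1$,
\begin{equation}\label{slab}
\int_{\dist(v_*,\mathcal P)\leq\zeta\jp{\xi_*}}\mu(\xi_*)\jp{\xi_*}\,d\xi_*+\int_{|v-v_*|\leq\zeta(\jp\xi+\jp{\xi_*})}\mu(\xi_*)\,d\xi_*\leq C\sqrt\zeta .
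\end{equation}
For the first integral, split at $\jp{\xi_*}=\zeta^{-1/2}$. In the second, a small $\zeta$ forces $\jp\xi\leq C\jp{\xi_*}$. Then $v_*$ lies within $C\zeta\jp{\xi_*}$ of any plane through $v$, and the first bound applies.

\begin{lemma}\label{lem:freq}
For each $\rho>0$ there is $c(\rho)\in(0,1]$ such that, if $g\geq0$ and $\int\min(g,\mu)\,d\xi\geq\rho$, then $\nu_g\geq c(\rho)\,a$. In particular $\nu$ is comparable to $a$.
\end{lemma}

\begin{proof}
Choose $\zeta$ so that the second integral in \eqref{slab} is at most $\rho/2$. Integrating over the complementary set gives $\nu_g\geq\frac\rho2\zeta^\gamma a\min l_{ij}$.
\end{proof}

\subsection{A Povzner-type inequality}

\begin{lemma}\label{lem:povzner}
For $k>2$ there are constants $\kappa_k<1$, with $\kappa_k\to0$ as $k\to\infty$, such that
$$\int_{\Sp^2}b_{ij}\big(\jp{\xi'}^k+\jp{\xi'_*}^k\big)d\sigma\leq\kappa_k\,l_{ij}\big(\jp\xi^2+\jp{\xi_*}^2\big)^{k/2}.$$
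\end{lemma}

\begin{proof}
The ratio $\vartheta=\jp{\xi'}^2/(\jp\xi^2+\jp{\xi_*}^2)\in[0,1]$ has the form $\vartheta_0+\vartheta_1\,e\cdot\sigma$ with $e\in\Sp^2$. Hence $|\vartheta_1|\leq\min(\vartheta_0,1-\vartheta_0)$. With $E_1=(m_i+m_j)|V|^2$ and $E_2=\frac{m_im_j}{m_i+m_j}|v-v_*|^2$,
$$\vartheta_0=\frac1{2+E_1+E_2}\Big(1+\frac{m_iE_1+m_jE_2}{m_i+m_j}\Big)\in[r,1-r].$$
It follows that $\min(\vartheta,1-\vartheta)\geq r(1-|e\cdot\sigma|)$. Therefore
$$\vartheta^{k/2}+(1-\vartheta)^{k/2}\leq\big(1-r(1-|e\cdot\sigma|)\big)^{k/2-1}.$$
The set $\{|e\cdot\sigma|>1-\zeta\}$ carries at most the fraction $C_b\zeta$ of $l_{ij}$, where $C_b=4\pi b_\infty/\min l_{ij}$. We can thus take
$$\kappa_k=\inf_{0<\zeta<1/C_b}\big[C_b\zeta+(1-C_b\zeta)(1-r\zeta)^{k/2-1}\big].\qedhere$$
\end{proof}

\subsection{Comparison of two solutions}

For $1\leq n\leq\infty$ let $\chi_n=\one_{\jp\xi\leq n}$ and consider
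\begin{equation}\label{Bn}\tag{$B_n$}
DF+\nu_FF=\chi_nQ^+(F,F).
\end{equation}
For $n=\infty$ this is \eqref{BE}.

\begin{lemma}\label{lem:comp}
Let $F,\tilde F\in L^\infty_TY_2$ be nonnegative solutions of $(B_n)$ and $(B_{n'})$, with $F\in L^1_TX_{2+\gamma}$. Set $d=F-\tilde F$ and $q=(\chi_n-\chi_{n'})_+Q^+(F,F)$. Then
\begin{equation}\label{comp1}
Dd_++\nu_Fd_+\leq\Gamma(d_+,F)+F\nu_{d_-}+q,
\end{equation}
and for $k\in\{0,2\}$,
\begin{equation}\label{comp2}
\norm{d_+(t)}_{Y_k}\leq\norm{d_+(0)}_{Y_k}+\int_0^t\Big(C\norm F_{X_k}\norm d_{Y_\gamma}+C\norm F_{X_{k+\gamma}}\norm d_{Y_0}+\norm q_{Y_k}\Big)ds .
\end{equation}
\end{lemma}

\begin{proof}
We have
$$Dd+\nu_Fd\leq\chi_{n'}\big[Q^+(F,F)-Q^+(\tilde F,\tilde F)\big]-\tilde F\nu_d+q.$$
Since $\tilde F\geq F-d_+\geq0$, the bracket is at most $\Gamma(d_+,F)$. Where $d>0$ we have $\tilde F\leq F$, so $-\tilde F\nu_d\leq F\nu_{d_-}$. This proves \eqref{comp1}.

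As $d_+\leq F$, the collision terms in \eqref{comp1} belong to $L^1_TY_2$ by \eqref{bil}. For $k=0,2$ the weight $\jp\xi^k$ is a collision invariant, so \eqref{weak} gives
$$\int\big[\Gamma(d_+,F)-\nu_Fd_++F\nu_{d_-}\big]\jp\xi^kd\xi=\int B\,|d(\xi)|\,F(\xi_*)\jp{\xi_*}^kd\xi d\xi_*d\sigma .$$
Integrating in $x$ and $t$ yields \eqref{comp2}.
\end{proof}

\section{$L^1$--$L^\infty$ theory: dispersion after four collisions}\label{sec:disp}

This section contains the estimate on which the rest of the paper depends. For $c\in(0,1]$ define
$$S_cq(t,x,\xi)=\int_0^te^{-ca(\xi)s}q(t-s,x-sv,\xi)\,ds,\qquad\norm h_{Z_T}=\Big|\sup_{0\leq t\leq T}\bar h(t)\Big|_0+\norm h_{L^1_TX_\gamma}.$$
Integrating in time and using \eqref{bil}, we find, uniformly in $T$,
\begin{equation}\label{Z}
\begin{gathered}
\norm{e^{-cat}\bar h}_{Z_T}\leq\frac2c\norm h_{X_0},\qquad\norm{S_cq}_{Z_T}\leq\frac2c\norm q_{L^1_TX_0},\\
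\norm{\Gamma(p,q)}_{L^1_TX_0}\leq C\norm p_{Z_T}\norm q_{Z_T},\qquad\norm{K_\mu p}_{L^1_TX_0}\leq C\norm p_{L^1_TX_\gamma}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:disp}
Let $\Lambda=1+\jp{\xi_*}/\jp\xi$ and $A\geq1$. Assume that $\int w(\xi,\xi_*)\Lambda^2d\xi_*\leq A$ for all $\xi$. If $\gamma=0$, assume also that $w=\mu(\xi_*)$. For every $\delta>0$ there is $C_\delta$, depending only on $\delta,c,A$, such that for all $T>0$ and $u\geq0$,
$$\norm{(S_cK_w)^4u}_{L^1_TX_\gamma}\leq\delta\norm u_{L^1_TX_\gamma}+C_\delta\norm u_{L^1_TY_2}.$$
\end{prop}

\begin{proof}
Let $\kk$ be the kernel of $K_w$ and $p(\xi,\xi')=\kk(\xi,\xi')/a(\xi)$.

\medskip
\textbf{Step 1: One collision.} We claim that for every $\xi$, every plane $\mathcal P$ and $0<\zeta<1$,
\begin{gather}
\int p(\xi,\xi')\jp{\xi'}^l\,d\xi'\leq CA\jp\xi^l\qquad(l=0,1),\label{K1}\\
\int_{\dist(v',\mathcal P)\leq\zeta\jp{\xi'}}p(\xi,\xi')\,d\xi'\leq A\,\omega(\zeta),\label{K2}
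\end{gather}
where $\omega(\zeta)\to0$ as $\zeta\to0$, independently of $\xi$, $\mathcal P$ and $w$.

In \eqref{Kw} we have $B\leq C\Lambda a(\xi)$ and $\jp{\xi'},\jp{\xi'_*}\leq\Lambda\jp\xi$. This gives \eqref{K1}.

For \eqref{K2}, the last term of \eqref{Kw} contributes at most $C\sqrt\zeta$ by \eqref{slab}. Collisions with $|v-v_*|\leq\sqrt\zeta\Lambda\jp\xi$ contribute at most $CA\zeta^{\gamma/2}$. If $\gamma=0$ they contribute at most $C\zeta^{1/4}$, by \eqref{slab}. In the remaining collisions, $v'$ and $v'_*$ range over spheres of radius at least $r\sqrt\zeta\Lambda\jp\xi$. Either of them is within $\zeta\Lambda\jp\xi$ of $\mathcal P$ only for $\sigma$ in a spherical zone of area at most $4\pi\sqrt\zeta/r$. These collisions contribute at most $CA\sqrt\zeta$.

\medskip
\textbf{Step 2: Degenerate chains.} Extend $u$ by zero outside $[0,T]$. For a chain $\xi_0,\dots,\xi_4$, write $a_j=a(\xi_j)$ and
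$$J(t,x)=\int_{\R_+^4}u\Big(t-\sum_{j=1}^4s_j,\;x-\sum_{j=1}^4s_jv_j,\;\xi_0\Big)\prod_{j=1}^4a_je^{-ca_js_j}\,ds_j .$$
Expanding the operator and taking the supremum in $x$ inside the velocity integrals gives
\begin{equation}\label{chain}
\norm{(S_cK_w)^4u}_{L^1_TX_\gamma}\leq\int a_0\,\norm J_{L^1_tL^\infty_x}\prod_{j=1}^4p(\xi_{j-1},\xi_j)\,d\xi_0\cdots d\xi_4 .
\end{equation}
We always have $\norm J_{L^1_tL^\infty_x}\leq c^{-4}\norm{u(\cdot,\cdot,\xi_0)}_{L^1_tL^\infty_x}$.

Call a chain \emph{good} if, for $j=2,3,4$, the distance from $v_j$ to the affine hull of $v_1,\dots,v_{j-1}$ exceeds $\zeta\jp{\xi_j}$. Each of these hulls lies in a plane. By \eqref{K1} and \eqref{K2}, the other chains contribute at most $C(c,A)\,\omega(\zeta)\norm u_{L^1_TX_\gamma}$ to \eqref{chain}. We fix $\zeta$ so that $C(c,A)\,\omega(\zeta)\leq\delta$.

\medskip
\textbf{Step 3: Good chains.} Put $\ell_j=1/\jp{\xi_j}$. Since $\gamma\leq1$, we have $a_j\ell_j\leq1$. We bound
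$$a_je^{-ca_js}\leq\sum_{n\geq0}a_j\ell_je^{-cna_j\ell_j}\,\frac{\one_{[n\ell_j,(n+1)\ell_j]}(s)}{\ell_j},$$
and note that
$$\sum_{n\geq0}a_j\ell_je^{-cna_j\ell_j}=\frac{a_j\ell_j}{1-e^{-ca_j\ell_j}}\leq\frac1{1-e^{-c}} .$$
Thus $J$ is bounded by a combination, of total weight at most $(1-e^{-c})^{-4}$, of translates in $(t,x)$ of
$$J_0(t,x)=\prod_{j=1}^4\jp{\xi_j}\int_{\prod_j[0,\ell_j]}u\Big(t-\sum s_j,\;x-\sum s_jv_j,\;\xi_0\Big)ds_1\cdots ds_4 .$$
On a good chain, the linear map $(s_j)\mapsto(\sum s_j,\sum s_jv_j)$ has Jacobian
$$|\det(v_2-v_1,v_3-v_1,v_4-v_1)|\geq\zeta^3\jp{\xi_2}\jp{\xi_3}\jp{\xi_4}.$$
It sends $\prod_j[0,\ell_j]$ into $[0,4]\times\{|y|\leq C\}$, because $\ell_j|v_j|\leq C$. The ball $\{|y|\leq C\}$ covers the torus a bounded number of times, so
$$J_0(t,x)\leq C\zeta^{-3}\jp{\xi_1}\int_0^4\norm{u(t-s,\cdot,\xi_0)}_{L^1_x}\,ds .$$
Hence $\norm J_{L^1_tL^\infty_x}\leq C(c)\zeta^{-3}\jp{\xi_1}\norm{u(\cdot,\cdot,\xi_0)}_{L^1_{t,x}}$. By \eqref{K1}, the good chains contribute at most $C(c,A)\zeta^{-3}\norm u_{L^1_TY_{1+\gamma}}$ to \eqref{chain}. Since $1+\gamma\leq2$, the proof is complete.
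\end{proof}

\section{The full equation with a polynomial weight}\label{sec:weight}

We now prove Theorem \ref{th:weight}. We first study the linear equation, with a Maxwellian weight and then in $X_k$.

\subsection{$L^2$ theory for the linear part}

We rely on four published facts.
\begin{enumerate}
\item[(a)] $L$ is symmetric and nonpositive in $L^2(\mu^{-1}d\xi)$, and its kernel consists of the products $\mu\phi$ with $\phi$ a collision invariant \cite{BD,Ber}.
\item[(b)] For a mixture of hard spheres, $K$ is compact on $L^2(\mu^{-1}d\xi)$ \cite{Ber}; see also \cite{BGPS}.
\item[(c)] On an $L^2$ space, a positive operator dominated by a compact positive operator is compact \cite{DF}.
\item[(d)] A $C_0$ semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is bounded on $\{\operatorname{Re}z>0\}$ (Gearhart--Pr\"uss, \cite[Theorem V.1.11]{EN}).
\end{enumerate}
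Let $\pi_L$ be the orthogonal projection onto $\operatorname{Ker}L$, let $\Pi h=\pi_L\int h\,dx$, and let $H=L^2(\mu^{-1}dxd\xi)$. The operator $\Pi$ extends to a bounded map from $Y_2$ to $H$. The normalization of $F_0$ reads $\Pi f_0=0$.

\begin{prop}\label{prop:L2}
The operator $G=L-v\cdot\nabla_x$ generates a contraction semigroup on $H$, and $\norm{e^{tG}(1-\Pi)}_{H\to H}\leq Ce^{-\lambda_Ht}$ for some $\lambda_H>0$.
\end{prop}

\begin{proof}
Norms and scalar products are those of $L^2(\mu^{-1}d\xi)$. The map $h\mapsto\mu\nu_h$ is Hilbert--Schmidt. The kernel $B\one_{|v-v_*|\geq\zeta}$ is dominated by a multiple of the hard-sphere kernel. By (b) and (c), the corresponding part of $\Gamma(\cdot,\mu)$ is compact. By \eqref{weak} and the Cauchy--Schwarz inequality, the remaining part has norm $O(\zeta^3)$. So $K$ is compact.

As $\inf\nu>0$, Weyl's theorem gives $\lambda_0>0$ with $-\langle Lh,h\rangle\geq\lambda_0\norm{h^\perp}^2$, where $h^\perp=h-\pi_Lh$. The operator $G$ is dissipative and is a bounded perturbation of the generator $-\nu-v\cdot\nabla_x$. It therefore generates a contraction semigroup, which commutes with $\Pi$.

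We check (d) on $\operatorname{Ker}\Pi$, one Fourier mode $p\in\mathbb Z^3$ at a time. Let $z_1>0$, $z_2\in\R$, $\psi=z_2+2\pi p\cdot v$ and $(z_1+\mathrm i\psi-L)h=q$. Then
$$z_1\norm h^2+\lambda_0\norm{h^\perp}^2\leq\norm q\norm h .$$
If $p=0$, then $h=h^\perp$ and $\norm h\leq\norm q/\lambda_0$.

If $p\neq0$, let $\varpi^2=z_2^2+|p|^2\geq1$. Compactness of the unit spheres of $\R^4$ and $\operatorname{Ker}L$ gives $\norm{\psi\pi_Lh}\geq C^{-1}\varpi\norm{\pi_Lh}$. We test the equation against $\varpi^{-2}\psi\pi_Lh$, and move $\psi$ and $L$ from $h^\perp$ onto this function. This gives
$$\norm{\pi_Lh}\leq C\big(\norm q+z_1\norm h+\norm{h^\perp}\big)\leq C\big(\norm q+\norm q^{1/2}\norm h^{1/2}\big).$$
Hence $\norm h\leq C\norm q$, uniformly in $z_1,z_2,p$.
\end{proof}

\subsection{The linear equation in $X_k$}

Fix $k>2$.

\begin{lemma}\label{lem:split}
There are $\kappa<1$ and a splitting $K=K_A+K_B$ such that $K_A$ has a bounded, compactly supported kernel, and the kernel of $K_B$ satisfies
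$$|\kk_B(\xi,\cdot)|_k\leq\kappa\,\nu(\xi)\jp\xi^k.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:povzner}, the kernel of $K$ satisfies
$$|\kk(\xi,\cdot)|_k\leq\kappa_k\nu(\xi)\jp\xi^k+C_ka(\xi)\jp\xi^{k-2}.$$
Take $\kappa=(1+\kappa_k)/2$ and set $\kk_B=\kk$ for $\jp\xi>R$, with $R$ large.

The gain part of $\kk((i,v),\cdot)$ is the translate by $v$ of $\Gamma(\delta_{(i,0)},\mu(\cdot+v))$. Moreover $|\Gamma(\delta_{(i,0)},h)|_k\leq C|h|_{k+\gamma}$. It follows that $\xi\mapsto\kk(\xi,\cdot)$ is continuous for the norm $|\cdot|_k$. We split $\{\jp\xi\leq R\}$ into finitely many small cells. On each cell we approximate $\kk(\xi,\cdot)$, within $\kappa\inf\nu$, by one bounded and compactly supported function. This defines $K_A$.
\end{proof}

\begin{prop}\label{prop:lin}
There is $\lambda>0$ such that, if $\Pi f_0=0$ and $\Pi q=0$, the solution of $Df=Lf+q$, $f(0)=f_0$, satisfies
$$\norm f_W:=\sup_{t\geq0}e^{\lambda t}\norm f_{X_k}+\int_0^\infty e^{\lambda t}\norm f_{X_{k+\gamma}}dt\leq C\mathcal D,$$
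where $\mathcal D=\norm{f_0}_{X_k}+\int_0^\infty e^{\lambda t}\norm q_{X_k}dt$.
\end{prop}

\begin{proof}
\textbf{Step 1: Solvability.} Let $E$ stand for $X$ or $Y$, and let $\omega\in\R$ satisfy $\nu+\omega>0$. If $Dh+\nu h=g$, Duhamel's formula bounds each of
$$\sup_te^{-\omega t}\norm h_{E_k}\quad\text{and}\quad\int e^{-\omega t}\norm{(\nu+\omega)h}_{E_k}dt$$
by $\norm{h(0)}_{E_k}+\int e^{-\omega t}\norm g_{E_k}dt$.

For large $\omega$, Lemma \ref{lem:split} gives $\norm{Kh}_{E_k}\leq\kappa\norm{(\nu+\omega)h}_{E_k}$. By contraction, $f$ exists and is unique in $L^1_{loc}E_{k+\gamma}$. Testing against the collision invariants shows that $\Pi f(t)=0$.

For small $\lambda<\lambda_H$ we have $\norm{K_Bh}_{E_k}\leq\frac{1+\kappa}2\norm{(\nu-\lambda)h}_{E_k}$. So the problem
\begin{equation}\label{f1}
Df_1+\nu f_1=K_Bf_1+q,\qquad f_1(0)=f_0,
\end{equation}
has a unique solution in the same class, and $\norm{f_1}_W\leq C\mathcal D$. This bound does not use the conditions on $\Pi$.

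\medskip
\textbf{Step 2: Decay in $Y_2$.} We have $\norm{K_Af_1}_H\leq C\norm{f_1}_{X_0}$. Set
$$f_2(t)=\int_0^te^{(t-s)G}K_Af_1(s)\,ds.$$
Since $H$ embeds in every $Y_l$, uniqueness in $L^1_{loc}Y_{k+\gamma}$ gives $f=f_1+f_2$. In particular $\Pi f_2=-\Pi f_1$, while Proposition \ref{prop:L2} controls $(1-\Pi)f_2$. Therefore $\int_0^\infty e^{\lambda t}\norm f_{Y_2}dt\leq C\mathcal D$.

\medskip
\textbf{Step 3: Decay in $X_k$.} Choose $c\in(0,1]$ with $\nu-\lambda\geq ca$. The function $u=e^{\lambda t}|f|$ satisfies $u\leq u_1+S_cK_\mu u$, where $u_1=e^{-cat}\bar f_0+S_c(e^{\lambda t}|q|)$. We iterate four times, and use \eqref{Z} and Proposition \ref{prop:disp}:
$$\norm u_{L^1_TX_\gamma}\leq C\mathcal D+\tfrac12\norm u_{L^1_TX_\gamma}+C\norm u_{L^1_TY_2}.$$
The left side is finite, hence at most $C\mathcal D$ for every $T$. Finally, $f$ solves \eqref{f1} with source $q+K_Af$, and $\norm{K_Af}_{X_k}\leq C\norm f_{X_0}$. Step 1 concludes the proof.
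\end{proof}

\subsection{Existence, positivity and uniqueness}

\begin{proof}[Proof of Theorem \ref{th:weight}]
By \eqref{bil}, $\int_0^\infty e^{\lambda t}\norm{Q(g,h)}_{X_k}dt\leq C\norm g_W\norm h_W$. Also $\Pi Q(g,g)=0$. Proposition \ref{prop:lin} and the contraction principle give, for small $f_0$, a solution of \eqref{pert} with $\norm f_W\leq C\norm{f_0}_{X_k}$ and $\Pi f=0$.

The negative part of $F=\mu+f$ satisfies
$$DF_-+\nu_{F_+}F_-\leq\Gamma(F_-,F_+)+F_-\nu_{F_-}.$$
Integrating against $\jp\xi^2$ as in Lemma \ref{lem:comp}, we get
$$\norm{F_-(t)}_{Y_2}\leq C\int_0^t\norm F_{X_{2+\gamma}}\norm{F_-}_{Y_2}\,ds.$$
Gr\"onwall's lemma gives $F_-=0$.

Let $\tilde F$ be an admissible solution with the same datum, and let $d=F-\tilde F$. Then $\int d\jp\xi^2dxd\xi\geq0$, so $\norm d_{Y_2}\leq2\norm{d_+}_{Y_2}$. Estimate \eqref{comp2} with $k=2$ and Gr\"onwall's lemma give $d=0$.
\end{proof}

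\section{The full equation without weight}\label{sec:noweight}

From now on $\gamma\in(0,1]$. We prove a priori estimates for \eqref{Bn} and show how to pass to the limit. We then apply these tools on a short time interval, and finally on a long one.

\subsection{A priori estimates for the truncated equation}

Let $n<\infty$ and $0\leq F_0\in X_0\cap Y_2$. On functions supported in $\{\jp\xi\leq n\}$, the bilinear terms of \eqref{Bn} are bounded in $X_0$. Consider the map sending $g\geq0$ to the solution of
$$DF+\nu_gF=\chi_nQ^+(g,g),\qquad F(0)=\chi_nF_0.$$
For small $T$ it is a contraction on the nonnegative part of a ball of $L^\infty_TX_0$. We obtain a solution $F^n\geq0$ of \eqref{Bn}, supported in $\{\jp\xi\leq n\}$. It can be continued as long as its $X_0$ norm stays bounded. For every collision invariant $\phi$,
\begin{equation}\label{defect}
\int\big(F_0-F^n(t)\big)\phi\,dxd\xi=\int(1-\chi_n)\Big(F_0+\int_0^tQ^+(F^n,F^n)\,ds\Big)\phi\,dxd\xi .
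\end{equation}
In particular, mass and energy do not increase.

For almost every $\xi$, the envelopes of $F^n$ and $F^n-\mu$ are absolutely continuous in $t$, with derivatives bounded by $\overline{DF^n}$. Their $Z_T$ norms are therefore continuous in $T$.

In the next three lemmas, $F$ is such a solution on $[0,T]$ and $f=F-\mu$. We write $t_n=t+n^{-\gamma}$.

\begin{lemma}[Appearance of moments]\label{lem:mom}
Assume that $\nu_F\geq ca$ and $\norm F_{Z_T}\leq M$. Then for every $k\geq0$ there is $C_k$, depending only on $k,c,M$, such that
\begin{equation}\label{mom}
\sup_{t\leq T}t_n^{k/\gamma}\norm F_{X_k}+\int_0^Tt_n^{k/\gamma}\norm F_{X_{k+\gamma}}\,dt\leq C_k .
\end{equation}
\end{lemma}

\begin{proof}
Duhamel's formula shows that $g=\bar F$ satisfies $\partial_tg+cag\leq\Gamma^>(g,g)$. If $k>2$ and $\jp{\xi_*}\leq\jp\xi$, then $|v-v_*|^\gamma\leq Ca(\xi)$ and
$$(\jp\xi^2+\jp{\xi_*}^2)^{k/2}\leq\jp\xi^k+C_k\jp\xi^{k-\gamma}\jp{\xi_*}^\gamma.$$
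Lemma \ref{lem:povzner} gives, with $C$ independent of $k$,
$$\frac d{dt}|g|_k+c|g|_{k+\gamma}\leq C\kappa_kM|g|_{k+\gamma}+C_k|g|_\gamma|g|_k .$$
Take $k$ so large that $C\kappa_kM\leq c/2$, and set $y=t_n^{k/\gamma}|g|_k$. From $\frac k\gamma(t_na)^{k/\gamma-1}\leq\frac c4(t_na)^{k/\gamma}+C_k$ we obtain
$$y'+\frac c4t_n^{k/\gamma}|g|_{k+\gamma}\leq C_k|g|_\gamma(1+y),\qquad y(0)\leq M .$$
Gr\"onwall's lemma proves \eqref{mom} for large $k$. Any smaller exponent $l$ follows from $(t_na)^{l/\gamma}\leq1+(t_na)^{k/\gamma}$.
\end{proof}

The next lemma is the nonlinear form of Proposition \ref{prop:disp}. What matters is that the bound $M$ does not depend on the a priori bound $M'$.

\begin{lemma}[Control of the envelope]\label{lem:key}
Given $c\in(0,1]$ and a tail function $\tau$, there is $M=M(c,\tau)$ with the following property. For all $M',\delta>0$ there are $R\geq1$ and $\eps_1>0$, independent of $T$ and $n$, such that if $F(0)$ satisfies \eqref{tail} with $\eps=\eps_1$ and
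$$\nu_F\geq ca,\qquad\norm f_{Z_T}\leq M',\qquad\norm f_{L^1_TY_2}+\frac{1+T}n\leq\eps_1,$$
then
$$\norm f_{Z_T}\leq M+\delta,\qquad\norm{f_{>R}}_{Z_T}\leq\delta,$$
and, for $t\leq T$,
$$\norm{f(t)}_{X_0}\leq M\min\big(1,\norm{f(0)}_{X_0}\big)e^{-ct/2}+\delta .$$
For $T=0$, the assumptions on $\nu_F$ and $\norm f_{Z_T}$ are not needed.
\end{lemma}

\begin{proof}
We write $S=S_c$, $Z=Z_T$, $u=|f|$ and $U=e^{-cat}\bar u(0)$. We take $\eps_1\leq1$, so that $\norm{f(0)}_{X_0}\leq\tau(0)+1+|\mu|_0$. For $\jp\xi>n$ we have $u=\mu$. For $\jp\xi\leq n$,
$$Df+\nu_Ff=Q^+(f,f)+\Gamma(f,\mu)-\mu\nu_f.$$
Therefore
\begin{equation}\label{u}
u\leq\mu_{>n}+U+S\big[\Gamma^>(u,u)+K_\mu u\big].
\end{equation}

\textbf{Step 1: A homogeneous majorant.} Define an increasing sequence of functions of $(t,\xi)$ by
$$P_0=0,\qquad P_{j+1}=U+S\big[\Gamma^>(P_j,P_j)+K_\mu P_j\big],$$
and set $P=P_5$. As $a\geq1$, we have $e^{ct/2}Sq\leq S_{c/2}(e^{ct/2}q)$ for $q\geq0$. By \eqref{Z}, the numbers $p_j=\norm{e^{ct/2}P_j}_Z$ satisfy
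$$p_{j+1}\leq C(c)\big(\norm{f(0)}_{X_0}+p_j+p_j^2\big).$$
Hence, for some $M=M(c,\tau)$,
\begin{equation}\label{P}
\norm{e^{ct/2}P}_Z\leq M\min\big(1,\norm{f(0)}_{X_0}\big).
\end{equation}
Conservation of energy in a collision gives $\Gamma(p,q)_{>2R}\leq\Gamma(p_{>R},q)+\Gamma(p,q_{>R})$ for $p,q\geq0$. Together with $|\mu_{>R}|_\gamma\leq C/R$, this yields
$$\norm{(P_{j+1})_{>2R}}_Z\leq C(c,\tau)\big(\norm{(P_j)_{>R}}_Z+\tau(R)+\eps_1+R^{-1}\big).$$
After five steps,
\begin{equation}\label{Ptail}
\norm{P_{>R}}_Z\leq C(c,\tau)\big(\tau(R/32)+\eps_1+R^{-1}\big).
\end{equation}
Since $u(0)\leq P(0)$, this settles the case $T=0$.

\medskip
\textbf{Step 2: The excess.} Let $h_j=(u-P_j)_+$, so that $h_0=u$. We have
$$\Gamma^>(u,u)-\Gamma^>(P_j,P_j)=\Gamma^>(u-P_j,u)+\Gamma^>(P_j,u-P_j).$$
So \eqref{u} gives, for $j\leq4$,
$$h_{j+1}\leq\mu_{>n}+\mathcal Th_j,\qquad\mathcal Th:=S\big[\Gamma^>(h,u)+\Gamma^>(P,h)+K_\mu h\big].$$
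Split $\mathcal T=\mathcal T_1+\mathcal T_2$ with $\mathcal T_2h=S\Gamma^>(P_{>R},h)$. By \eqref{Z}, the norms of $\mathcal T$ and $\mathcal T_1$ on $Z$ are at most $C_1=C_1(c,\tau,M')$. The norm of $\mathcal T_2$ is at most $C(c)\norm{P_{>R}}_Z$. Also $\norm{\mu_{>n}}_Z\leq C(1+T)/n$. Expanding $\mathcal T^5-\mathcal T_1^5$ as a telescoping sum, we obtain
\begin{equation}\label{h5}
\norm{h_5}_Z\leq C_2\big(\eps_1+\norm{P_{>R}}_Z\big)+\norm{\mathcal T_1^5u}_Z,
\end{equation}
where $C_2=C_2(c,\tau,M')\geq1$ does not depend on $R$. By \eqref{Ptail}, we can fix $R$ so that the first term on the right is at most $\delta/4$ for all small $\eps_1$.

On nonnegative functions, $\mathcal T_1\leq SK_w$ with
$$w(\xi,\xi_*)=\one_{\jp{\xi_*}\leq\jp\xi}\sup_t\bar u(t,\xi_*)+\one_{\jp{\xi_*}\leq R}\sup_tP(t,\xi_*)+\mu(\xi_*).$$
This $w$ satisfies the hypothesis of Proposition \ref{prop:disp} with $A=4M'+(1+R)^2M+C$. By \eqref{Z} and \eqref{K1}, for any $\delta'>0$,
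$$\norm{\mathcal T_1^5u}_Z\leq C(c)A\norm{(SK_w)^4u}_{L^1_TX_\gamma}\leq C(c)A\big(\delta'M'+C_{\delta'}\eps_1\big).$$
We choose $\delta'$, and then $\eps_1$, so that this is at most $\delta/4$. Then $\norm{h_5}_Z\leq\delta/2$ and $\norm{P_{>R}}_Z\leq\delta/4$. The three conclusions follow from $u\leq P+h_5$ and \eqref{P}.
\end{proof}

\begin{lemma}[Filling of the vacuum]\label{lem:low}
There is $C_0$ and, for each $\zeta\in(0,1)$, there is $C_\zeta$, such that for $\zeta\leq t\leq T$ and almost every $x$,
$$\int\min(F,\mu)\,d\xi\geq\int(1-e^{-\nu t})\mu\,d\xi-C_0\Big(\zeta+\frac1n+\int_{t-\zeta}^t\norm f_{X_\gamma}ds\Big)-C_\zeta\norm f_{L^\infty_tY_2}.$$
\end{lemma}

\begin{proof}
Note that $\min(F,\mu)=\mu-f_-$ and $f_-\leq\mu$. Inequality \eqref{comp1} for the pair $(\mu,F)$ gives
$$f_-(t,x,\xi)\leq e^{-\nu t}\mu+\mu_{>n}+\int_0^te^{-\nu s}\big[\Gamma(f_-,\mu)+\mu\nu_{f_+}\big](t-s,x-sv,\xi)\,ds .$$
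We integrate in $\xi$. For $s\leq\zeta$ we bound the bracket by $2\nu\mu+Ca\mu\norm{f(t-s)}_{X_\gamma}$.

For $s\geq\zeta$, let $\kk$ be the kernel of $\Gamma(\cdot,\mu)$ and set
$$g_A(\xi)=\int\big(\kk(\xi_1,\xi)-A\sqrt{\mu(\xi)}\big)_+\,\mu(\xi_1)\,d\xi_1 .$$
By dominated convergence, we can fix $A=A(\zeta)$ with $|g_A|_0\leq\zeta$. The bracket is then at most
$$g_A+(A+C)\sqrt\mu\,\varrho(t-s,x-sv),\qquad\varrho(t,x):=|f(t,x,\cdot)|_\gamma.$$
Substituting $y=x-sv$ and summing the Gaussian over the periods, we find
$$\int\sqrt\mu\,\varrho(t-s,x-sv)\,d\xi\leq C(1+s^{-3})\norm{f(t-s)}_{Y_\gamma}.$$
Since $\inf\nu>0$, the integral in $s$ converges and the lemma follows.
\end{proof}

\subsection{Passage to the limit and uniqueness}

\begin{prop}\label{prop:limit}
Let $0\leq F_0\in X_0\cap Y_2$. Suppose that, for all large $n$, $F^n$ exists on $[0,T]$ and satisfies \eqref{mom} for all $k\geq0$, with constants independent of $n$. Then $F^n$ converges in $L^\infty_TY_2$ to a solution $F$ of \eqref{BE}. This solution satisfies the conservation laws and $\norm{F(t)}_{X_k}\leq C_kt^{-k/\gamma}$. It is the only admissible solution on $[0,T]$.
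\end{prop}

\begin{proof}
\textbf{Step 1: No energy is lost.} Let $\mathcal E_n=\norm{F_0}_{Y_2}-\norm{F^n(T)}_{Y_2}\geq0$. We have
$$\norm{F^n\nu_{F^n}}_{Y_0}\leq C\norm{F^n}_{X_0}\norm{F^n}_{Y_\gamma}\leq C.$$
So for $R\leq n$ and $0<s<T$,
$$\norm{F^n(s)}_{Y_2}\geq\norm{\chi_RF_0}_{Y_2}-CR^2s.$$
On $[s,T]$, estimates \eqref{mom} and \eqref{bil} bound $Q^+(F^n,F^n)$ in $Y_3$. By \eqref{defect}, the decrease of $\norm{F^n}_{Y_2}$ on this interval is at most $C(s)/n$. Letting $n\to\infty$, then $s\to0$, then $R\to\infty$, we get $\mathcal E_n\to0$.

\medskip
\textbf{Step 2: Stability.} Let $\tilde F$ be either $F^{n'}$ with $n'\geq n$, or an admissible solution of \eqref{BE}. Put
$$d=F^n-\tilde F,\qquad N_k(t)=\norm{d(t)}_{Y_k},\qquad N^*(t)=\mathcal E_n+\sup_{s\leq t}N_2(s).$$
For $k=0,2$, identity \eqref{defect} gives $\int d\jp\xi^kdxd\xi\geq-n^{k-2}\mathcal E_n$. Hence $N_k\leq2\norm{d_+}_{Y_k}+n^{k-2}\mathcal E_n$. In Lemma \ref{lem:comp} we have $d_+(0)=0$ and $q=0$, so
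\begin{equation}\label{Nk}
N_k(t)\leq n^{k-2}\mathcal E_n+C\int_0^t\big(\norm{F^n}_{X_k}N_\gamma+\norm{F^n}_{X_{k+\gamma}}N_0\big)ds .
\end{equation}
Fix $t$. Splitting at $\jp\xi=t_n^{-1/\gamma}$ gives, for $s\leq t$,
$$N_\gamma(s)\leq t_n^{-1}N_0(s)+t_n^{2/\gamma-1}N^*(t).$$
Insert this in \eqref{Nk} with $k=0$. Note that $n^{-2}\leq t_n^{2/\gamma}$ and $\int_0^t(t_n^{-1}+\norm{F^n}_{X_\gamma})\,ds\leq C$. Gr\"onwall's lemma yields
$$N_0(t)\leq Ct_n^{2/\gamma}N^*(t),\qquad N_\gamma(t)\leq Ct_n^{2/\gamma-1}N^*(t).$$
With $s_n=s+n^{-\gamma}$, inequality \eqref{Nk} for $k=2$ now becomes
$$N^*(t)\leq2\mathcal E_n+C\int_0^t\Big(s_n^{2/\gamma-1}\norm{F^n}_{X_2}+s_n^{2/\gamma}\norm{F^n}_{X_{2+\gamma}}\Big)N^*(s)\,ds .$$
The coefficient has a bounded integral, by \eqref{mom} with $k=2-\gamma$ and $k=2$. We conclude that
\begin{equation}\label{cauchy}
\norm{F^n-\tilde F}_{L^\infty_TY_2}\leq C\mathcal E_n .
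\end{equation}

\textbf{Step 3: Conclusion.} By \eqref{cauchy}, the sequence $F^n$ is Cauchy, and every admissible solution equals its limit $F$. The bounds in $X_k$ pass to the limit by Fatou's lemma. By \eqref{bil}, the gain and loss terms converge in $L^1_TY_0$, since $F^n$ is bounded in $L^1_TX_\gamma$. Thus $F$ solves \eqref{BE}. Finally, \eqref{defect} is $O(\mathcal E_n)$ for every collision invariant, which gives the conservation laws.
\end{proof}

\subsection{Existence for a short time}

\begin{prop}\label{prop:short}
Fix $\rho$, $\tau$ and $E>0$, or fix $\alpha$ and $M_*$. There are $t_0\in(0,1]$, $\eps_0>0$ and constants $C_k$ with the following property. If $F_0\geq0$ satisfies \textup{(I)} with $\eps=\eps_0$ and $\norm{F_0}_{Y_2}\leq E$, respectively \textup{(II)}, then for all large $n$ the solution $F^n$ exists and satisfies \eqref{mom} on $[0,t_0]$. In case \textup{(I)}, we also have $\nu_{F^n}\geq ca$ and $\norm{F^n}_{Z_{t_0}}\leq C$, with $c,C>0$ depending only on $\rho$ and $\tau$.
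\end{prop}

\begin{proof}
We omit the index $n$.

\medskip
\textbf{Case (I).} As long as $\int_0^t\norm F_{X_\gamma}ds\leq1$, dropping the gain term gives
$$F(t)\geq\chi_ne^{-Ca}\essinf_xF_0.$$
Choose $R_0$ with $|\mu_{>R_0}|_0\leq\rho/2$. For $n\geq R_0$ we get $\int\min(F,\mu)\,d\xi\geq\frac\rho2e^{-CR_0^\gamma}$. By Lemma \ref{lem:freq}, $\nu_F\geq ca$, with $c$ depending only on $\rho$.

Let $M=M(c,\tau)$. Take $R$ and $\eps_0=\eps_1$ from Lemma \ref{lem:key}, with $M'=M+1$ and $\delta=1/4$. Choose $t_0\leq1$ such that
$$t_0\big(|\mu|_\gamma+R^\gamma(M+1)\big)\leq\tfrac12,\qquad t_0\big(E+|\mu|_2\big)\leq\tfrac12\eps_1,$$
and let $n\geq4/\eps_1$. Suppose that $t\leq t_0$ and
$$\norm f_{Z_t}\leq M+1,\qquad\norm{f_{>R}}_{Z_t}\leq\tfrac12 .$$
Then $\int_0^t\norm F_{X_\gamma}ds\leq1$, so $\nu_F\geq ca$ on $[0,t]$. Lemma \ref{lem:key} improves the two bounds to $M+\frac14$ and $\frac14$. The improved bounds hold at $t=0$. By continuity, $F$ exists and satisfies them up to $t_0$. Lemma \ref{lem:mom} gives \eqref{mom}.

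\medskip
\textbf{Case (II).} We use the classical device of a weight that decreases in time. Let $g=e^{(\alpha-At)a}\bar F$ for $At\leq\alpha$. Since $a(\xi')\leq a(\xi)+a(\xi_*)$, and likewise for $\xi'_*$, we have
$$\frac d{dt}|g|_0+A|g|_\gamma\leq C|g|_0|g|_\gamma.$$
With $A=2CM_*$ it follows that $|g|_0\leq M_*$. All moments are therefore bounded up to $t_0=\min(1,\alpha/(2A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Apply Propositions \ref{prop:short} and \ref{prop:limit} with $\rho=\int\essinf_x\min(F_0,\mu)\,d\xi>0$ and $\tau(R)=\norm{(F_0)_{>R}}_{X_0}$.
\end{proof}

\subsection{Global existence and exponential decay}

\begin{proof}[Proof of Theorem \ref{th:large}]
Let $t_0,\eps_0$ be given by Proposition \ref{prop:short}, with $E=|\mu|_2$, and let $\eps\leq\min(1,\eps_0)$. In Steps 1 to 3, $F=F^n$ with $n$ large and $f=F-\mu$.

\medskip
\textbf{Step 1: Stability in $Y_2$.} The normalization and \eqref{defect} give $\int f\jp\xi^2dxd\xi\leq0$. Hence $\norm f_{Y_2}\leq2\norm{f_-}_{Y_2}$. Since $f_-\leq\mu$, splitting at $\jp\xi=\eps^{-1/3}$ gives $\norm{f_-(0)}_{Y_2}\leq C(\eps^{1/3}+n^{-1})$. We apply \eqref{comp2} to the pair $(\mu,F)$. As long as $F$ exists,
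\begin{equation}\label{Y2}
\norm{f(t)}_{Y_2}\leq Ce^{Ct}\big(\eps^{1/3}+n^{-1}\big).
\end{equation}

\textbf{Step 2: Choice of the constants.} Let $t_1=t_0/2$. We write $Z[s,t]$ for the norm $Z$ on the interval $[s,t]$. We make the following choices, in this order.
\begin{enumerate}
\item By Proposition \ref{prop:short}, $\norm F_{X_1}\leq M_1$ on $[t_1/2,t_0]$. So $F(t_1)$ satisfies \eqref{tail} with the tail function $\tau_1(R)=M_1\min(1,R^{-1})$.
\item Set $\rho_1=\frac12\int(1-e^{-\nu t_1})\mu\,d\xi$. Let $c_1=c(\rho_1)$ and $M=M(c_1,\tau_1)$ be given by Lemmas \ref{lem:freq} and \ref{lem:key}.
\item By Lemma \ref{lem:mom}, there is $M_6$ such that $\norm{f(t)}_{X_6}\leq M_6$ whenever $\nu_F\geq c_1a$ on $[t-1,t]$ and $\norm f_{Z[t-1,t]}\leq M+1$.
\item With $\eta_3,C_3$ from Theorem \ref{th:weight}, let $\eta'=\min\big(\eta_3,|\mu|_0/(2C_3)\big)$. Take $\delta\leq1/4$ with $2\delta M_6\leq\eta'^2$ and $2C_0\delta\leq\rho_1/4$.
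\item Take $T\geq2$ with $Me^{-c_1(T-t_1)/2}\leq\delta$. Take $R,\eps_1$ from Lemma \ref{lem:key}, for $c_1$, $\tau_1$, $M'=M+1$ and $\delta$.
\item Take $\zeta\leq t_1/2$ with $C_0\zeta\big(1+M_1+|\mu|_\gamma+R^\gamma(M+1)\big)\leq\rho_1/4$.
\item By \eqref{Y2}, take $\eps$ so small that, for large $n$ and all $t\leq T+1$ in the interval of existence,
$$\frac{C_0}n+C_\zeta\norm{f(t)}_{Y_2}\leq\frac{\rho_1}2,\qquad(T+1)\norm{f(t)}_{Y_2}+\frac{T+2}n\leq\eps_1 .$$
\end{enumerate}

\textbf{Step 3: Reaching the small-data regime.} Suppose that $t_1\leq t\leq T+1$ and
\begin{equation}\label{boot}
\norm f_{Z[t_1,t]}\leq M+1,\qquad\norm{f_{>R}}_{Z[t_1,t]}\leq2\delta .
\end{equation}
For $s\in[t_1,t]$ we then have
$$\int_{s-\zeta}^s\norm f_{X_\gamma}\leq\zeta\big(M_1+|\mu|_\gamma+R^\gamma(M+1)\big)+2\delta .$$
Lemma \ref{lem:low} gives $\int\min(F,\mu)\,d\xi\geq2\rho_1-\rho_1=\rho_1$. Hence $\nu_F\geq c_1a$ on $[t_1,t]$. Lemma \ref{lem:key}, started at $t_1$, improves the bounds \eqref{boot} to $M+\delta$ and $\delta$. The improved bounds hold at $t=t_1$. By continuity, $F$ exists and satisfies them up to $T+1$.

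The last conclusion of Lemma \ref{lem:key} gives $\norm{f(T)}_{X_0}\leq2\delta$. Therefore
\begin{equation}\label{small}
\norm{f(T)}_{X_3}\leq\norm{f(T)}_{X_0}^{1/2}\norm{f(T)}_{X_6}^{1/2}\leq\eta' .
\end{equation}
Lemma \ref{lem:mom} on $[t_1,T+1]$ and Proposition \ref{prop:short} on $[0,t_0]$ together give \eqref{mom} on $[0,T+1]$.

\medskip
\textbf{Step 4: End of the proof.} Proposition \ref{prop:limit} provides a unique admissible solution on $[0,T+1]$, which we now call $F$. It satisfies the conservation laws, the bound \eqref{decay} on $(0,T+1]$, and \eqref{small}. Theorem \ref{th:weight} with $k=3$, applied at time $T$, extends it uniquely to all times, with
$$\norm{f(t)}_{X_3}\leq\tfrac12|\mu|_0\,e^{-\lambda_3(t-T)}\qquad(t\geq T).$$
In particular, every $F(t)$ with $t\geq T$ satisfies (I) with
$$\rho=\tfrac12|\mu|_0,\qquad\tau(R)=|\mu_{>R}|_0+|\mu|_0\min(1,R^{-3}).$$
We apply Propositions \ref{prop:short} and \ref{prop:limit} at each such time. They show that $\norm{F(t)}_{X_k}\leq C_k$ for all $k$ and all $t\geq T+1$. The inequality $\norm f_{X_k}\leq\norm f_{X_0}^{1/2}\norm f_{X_{2k}}^{1/2}$ gives \eqref{decay} with $\lambda=\lambda_3/2$.
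\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:large} with $\rho=|\mu|_0/2$ and $\tau(R)=|\mu_{>R}|_0$, and take $\eta=\min(\eps,\rho)$. If $\norm{f_0}_{X_0}\leq\eta$, then (I) holds and $\norm{f_0}_{Y_0}\leq\eps$. This proves everything but the last assertion.

The preceding proof gives fixed $T,c,M'$ such that $\nu_{F^n}\geq ca$ on $[0,T]$ and $\norm{F^n-\mu}_{Z_T}\leq M'$. Let $\delta>0$. If $\norm{f_0}_{X_0}$ is small enough, then by \eqref{Y2} Lemma \ref{lem:key} applies on $[0,T]$. Letting $n\to\infty$, we get
$$\sup_{t\leq T}\norm{f(t)}_{X_0}\leq M(c,\tau)\norm{f_0}_{X_0}+\delta.$$
So this supremum tends to $0$ with $\norm{f_0}_{X_0}$. The same is true of $\norm{f(T)}_{X_3}\leq(M_6\norm{f(T)}_{X_0})^{1/2}$. Theorem \ref{th:weight} then takes care of $t\geq T$.
\end{proof}

\end{document}
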